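\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\Pb}{\overline{P}}
\newcommand{\lu}{\underline{u}}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\title[The Guillemin boundary problem in a polygon]
{A Short Proof of Rubin's Theorem on the Guillemin Boundary Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rubin's theorem on existence, uniqueness and smoothness up to the open edges for the Monge-Amp\`ere equation with Guillemin boundary conditions in a polygon. The main step turns the singular equation near an edge into a uniformly elliptic equation in $\R^5$, in which the edge is a removable line.
\end{abstract}

\maketitle

\section{Introduction}

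This note concerns a singular Monge-Amp\`ere equation in a bounded convex polygon
\[
P=\bigcap_{i=1}^N\{l_i>0\}\subset\R^2 .
\]
Here $l_i$ is the affine function that vanishes on the edge $e_i$ and whose gradient $n_i$ is the inward unit normal. Indices are taken modulo $N$, and the vertices are $v_i=e_{i-1}\cap e_i$. Write
\[
\Pi=\prod_{i=1}^N l_i,\qquad u_0=\sum_{i=1}^N l_i\log l_i .
\]
Given a positive function $h\in C^\infty(\Pb)$, the Guillemin boundary problem asks for a convex function $u$ with
\begin{gather}
\det D^2u=\frac1{h\,\Pi}\quad\text{in }P,\label{MA}\\
u-u_0\in C^\infty(\Pb).\label{Gu}
\end{gather}
Our purpose is to give a short proof of the following theorem of Rubin \cite[Theorem 1.1]{R}.

\begin{theo}\label{main}
Let $P$ and $h$ be as above, and let $\al=1/(2N)$.

{\rm (a)} If \eqref{MA}, \eqref{Gu} has a solution, then
\begin{equation}\label{compat}
h(v_i)=\Big(\det(n_{i-1},n_i)^2\prod_{j\neq i-1,i}l_j(v_i)\Big)^{-1},\qquad 1\le i\le N .
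\end{equation}

{\rm (b)} If \eqref{compat} holds, then for any $\beta_1,\dots,\beta_N\in\R$ there is exactly one solution $u\in C^\al(\Pb)$ of \eqref{MA} such that
\begin{equation}\label{bc}
u-u_0\in C^\infty(\Pb\setminus\{v_1,\dots,v_N\}),\qquad u(v_i)=\beta_i\quad(1\le i\le N).
\end{equation}
This solution is strictly convex in $P$.
\end{theo}

Smoothness at the vertices was left open in \cite{R} and later proved by Huang \cite{H}. It is not addressed here.

\medskip
Let us outline the argument. The boundary condition determines $u|_{\partial P}$ through an ODE on each edge, and one barrier gives a H\"older continuous solution of the resulting Dirichlet problem. The real difficulty is smoothness up to an edge, say $\{y=0\}$. Let $u^*(p,y)$ be the Legendre transform of $u$ in the tangential variable, and define $w$ by
\begin{equation}\label{subst}
u^*(p,y)=u^*(p,0)-y\log y+y\,w,\qquad y=|z|^2/4,\quad z\in\R^4 .
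\end{equation}
Because of the ODE on the edge, $w$ satisfies
\[
w_{pp}+a\,\Delta_zw=b\,w_p+c
\]
off the line $\{z=0\}\subset\R^5$, with $a,b,c$ continuous across that line and $a>0$. H\"older continuity of $u$ gives $w=O(|z|^{2\al-2})$. This is milder than the fundamental solution $|z|^{-2}$ of $\R^4$, so the line is removable, and interior Schauder theory finishes the proof.

\medskip
The problem comes from toric geometry. Condition \eqref{Gu} describes the symplectic potentials of smooth toric K\"ahler metrics \cite{G}, and \eqref{MA} is one of the two second-order equations into which Abreu's scalar curvature equation \cite{A,D} splits.

Rubin obtains edge regularity from barriers and Bernstein estimates for a degenerate linear model, a perturbative iteration, and an expansion in $y^k$ and $y^k\log y$ whose higher logarithmic terms are then shown to vanish. Huang and Shen \cite{HS} treat simple polytopes in all dimensions. At a facet they prove in turn a Lipschitz estimate, a weighted $C^{1,1}$ estimate by blow-up, a weighted $C^{2,\al}$ estimate, and higher regularity. Bayrami, Seyyedali and Talebi \cite{BST} allow H\"older continuous $h$ in the plane, using Donaldson's techniques and Schauder estimates for the degenerate transformed equation. The proof below needs no barrier at the edge, no expansion, and no regularity theory for degenerate equations. It quotes only textbook facts about nonsingular equations, which are stated where they are used.

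Several ingredients are borrowed. The reduction to a Dirichlet problem and the barrier $\Pi^\al$ are Rubin's (see also \cite[Section 2]{HS}), and he credits the computation behind part (a) to Donaldson. The partial Legendre transform is used as in \cite{DS,R}. Dividing by the squared distance to an axis in order to obtain the Laplacian of $\R^5$ is a classical device for axisymmetric stream functions \cite{We,N}. In a related spirit, \cite{HS} reduces regularity at faces of higher codimension to interior regularity of a mixed derivative, once sharp asymptotics are available. What appears to be new is that \eqref{subst} can be applied to the nonlinear problem at the outset, when $u$ is only known to be H\"older continuous, with an arbitrarily small exponent.

\medskip
Section 2 proves part (a) and uniqueness, and constructs the boundary data. Section 3 solves the Dirichlet problem. Section 4 proves smoothness at the edges.

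\section{What the Guillemin Conditions Impose on the Boundary}

Let $T_i$ be a unit tangent vector to $e_i$, and put $\Pi_i=\prod_{j\ne i}l_j$. For a symmetric $2\times2$ matrix $M$ and real numbers $t_i$,
\begin{equation}\label{det}
\det\Big(M+\sum_i t_i\,n_i\otimes n_i\Big)=\det M+\sum_i t_i\,M(T_i,T_i)+\sum_{i<j}t_it_j\det(n_i,n_j)^2 .
\end{equation}
Since $D^2u_0=\sum l_i^{-1}n_i\otimes n_i$, it follows that
\begin{equation}\label{H}
H[f]:=\Pi\det D^2(u_0+f)=\Pi\det D^2f+\sum_i\Pi_i\,\partial_{T_i}^2f+H_0,
\end{equation}
where $H_0=\sum_{i<j}\det(n_i,n_j)^2\prod_{k\ne i,j}l_k$. In particular $H[f]$ is smooth up to the boundary wherever $f$ is, and $u_0+f$ solves \eqref{MA} exactly when $H[f]=1/h$.

On $e_i$ we have $\Pi=0$ and $\Pi_j=0$ for $j\neq i$. Hence
\begin{equation}\label{edge}
H[f]=H_0+\Pi_i\,\partial_{T_i}^2f=\Pi_i\,\partial_{T_i}^2\big((u_0+f)|_{e_i}\big)\qquad\text{on }e_i .
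\end{equation}
The second equality holds on the open edge, because $(n_j\cdot T_i)^2=\det(n_i,n_j)^2$.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Here $f=u-u_0$ is smooth on $\Pb$. All the $\Pi_j$ vanish at $v_i$, so
\[
\frac1{h(v_i)}=H[f](v_i)=H_0(v_i)=\det(n_{i-1},n_i)^2\prod_{j\neq i-1,i}l_j(v_i).\qedhere
\]
\end{proof}

From now on we assume \eqref{compat}, which says that $1/h=H_0$ at the vertices.

\begin{lem}\label{data}
There is $f\in C^\infty(\Pb)$ such that $H[f]=1/h$ on $\partial P$ and $F:=u_0+f$ satisfies $F(v_i)=\beta_i$ for all $i$.
\end{lem}

\begin{proof}
By \eqref{edge}, the condition on $e_i$ is the ODE
\begin{equation}\label{ode}
\partial_{T_i}^2f=\frac{1/h-H_0}{\Pi_i}.
\end{equation}
The only zeros of $\Pi_i|_{e_i}$ are simple zeros at the two endpoints, where the numerator also vanishes. So the right side is smooth on the closed edge. Solving \eqref{ode} with $f(v_j)=\beta_j-u_0(v_j)$ defines $f$ on $\partial P$, smoothly on each closed edge.

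Near $v_i$, extend $f$ by $f(s,0)+f(0,t)-f(0,0)$ in the coordinates $(s,t)=(l_{i-1},l_i)$. Near any other boundary point, extend it to be constant along the normal. A partition of unity gives the required function on $\Pb$.
\end{proof}

\begin{lem}\label{unique}
There is at most one $u\in C^0(\Pb)$ satisfying \eqref{MA} and \eqref{bc}. It has $D^2u>0$ in $P$ and $u=F$ on $\partial P$.
\end{lem}

\begin{proof}
We have $\det D^2u>0$ in $P$, and $\Delta u\to+\infty$ at the open edges. Since $P$ is connected, $D^2u>0$. On each edge, $u-u_0$ solves \eqref{ode} and has the same endpoint values as $f$, so $u=F$ on $\partial P$. If $\tilde u$ is another solution, then $u-\tilde u$ vanishes on $\partial P$ and satisfies the linear elliptic equation
\[
\operatorname{tr}\big(\operatorname{cof}(D^2u+D^2\tilde u)\,D^2(u-\tilde u)\big)=2(\det D^2u-\det D^2\tilde u)=0 .
\]
The maximum principle gives $u=\tilde u$.
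\end{proof}

\section{Solving the Dirichlet Problem}

We use three standard facts about convex Alexandrov solutions of $\det D^2u=\psi$.

\begin{itemize}
\item[(M1)] If $\Omega$ is bounded and strictly convex and $0<\psi\in C^0(\overline\Omega)$, there is a solution in $C^0(\overline\Omega)$ with any given continuous boundary values. It lies above every convex $\lu\in C^2(\overline\Omega)$ with the same boundary values and $\det D^2\lu\ge\psi$ \cite[Theorems 1.6.2 and 1.4.6]{Gut}.
\item[(M2)] A locally uniform limit of solutions is a solution \cite[Lemma 1.2.3]{Gut}.
\item[(M3)] In a planar domain, if $\psi$ is smooth and positive, every solution is strictly convex and smooth \cite[Theorems 2.19 and 3.10]{Fi}.
\end{itemize}

\begin{theo}\label{dirichlet}
Equation \eqref{MA} has a convex solution $u\in C^\al(\Pb)\cap C^\infty(P)$ with $u=F$ on $\partial P$.
\end{theo}

\begin{proof}
\emph{A subsolution.} Let $\phi=\Pi^\al\in C^\al(\Pb)$. For $\xi\in\R^2$ put $s_i=(n_i\cdot\xi)/l_i$. Since $N\al=1/2$, the Cauchy-Schwarz inequality gives
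\[
-\partial_\xi^2\phi=\al\phi\Big(\sum s_i^2-\al\big(\sum s_i\big)^2\Big)\ge\frac\al2\,\phi\sum s_i^2 .
\]
Thus $D^2\phi<0$ in $P$, and by \eqref{det},
\begin{equation}\label{barrier}
\det(-D^2\phi)\ge\frac{\al^2}4\,\Pi^{2\al-2}\sum_{i<j}\det(n_i,n_j)^2\prod_{k\ne i,j}l_k^2\ge\frac{c_0}{\Pi}
\end{equation}
for some $c_0>0$. The last step uses $2\al<1$ and the positivity of the sum on $\Pb$. Indeed, at any point of $\Pb$ the $l_k$ that vanish are among some adjacent pair $l_{i-1},l_i$.

Near $\partial P$ we have $\det D^2F=H[f]/\Pi>0$ and $\Delta F=\Delta f+\sum1/l_i>0$. So $D^2F>0$ outside a compact subset of $P$, and therefore $F-A\phi$ is convex in $P$ for large $A$. By \eqref{barrier}, after increasing $A$, the convex function
\[
\lu=F-2A\phi\in C^\al(\Pb)\cap C^\infty(P)
\]
satisfies $\det D^2\lu\ge A^2\det(-D^2\phi)\ge1/(h\Pi)$. It equals $F$ on $\partial P$. Let $K$ be its $C^\al$ seminorm on $\Pb$.

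\smallskip
\emph{Exhaustion.} The domains $P_\ep=\{\phi>\ep\}\Subset P$ are strictly convex and exhaust $P$. By (M1), there is a solution $u_\ep\ge\lu$ of \eqref{MA} in $P_\ep$ with $u_\ep=\lu$ on $\partial P_\ep$.

Given $x\ne x'$ in $\overline{P_\ep}$, let $x''\in\partial P_\ep$ be the point where the ray from $x$ through $x'$ leaves $\overline{P_\ep}$, and let $t=|x'-x|/|x''-x|\le1$. By convexity,
\[
u_\ep(x')-u_\ep(x)\le t\big(u_\ep(x'')-u_\ep(x)\big)\le t\big(\lu(x'')-\lu(x)\big)\le Kt|x''-x|^\al\le K|x'-x|^\al .
\]
So $u_\ep$ has $C^\al$ seminorm at most $K$, and consequently
\[
|u_\ep-\lu|\le2K\operatorname{dist}(\cdot,\partial P)^\al\quad\text{in }P_\ep .
\]
Along a sequence $\ep\to0$, the $u_\ep$ converge locally uniformly to a convex function $u\in C^\al(\Pb)$ with $u=F$ on $\partial P$. By (M2) and (M3), $u$ is a smooth solution of \eqref{MA} in $P$.
\end{proof}

\section{Regularity at an Interior Point of an Edge}

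Fix an interior point of $e_i$, and choose Euclidean coordinates $(x,y)$ centered there with $l_i=y$. On a small rectangle $R=[-r,r]\times[0,r]$, the function $a=h\Pi_i$ is smooth and positive. By \eqref{edge} and Lemma \ref{data}, the solution from Theorem \ref{dirichlet} satisfies
\begin{equation}\label{local}
\det D^2u=\frac1{y\,a(x,y)}\quad(y>0),\qquad g''(x)=\frac1{a(x,0)},\quad\text{where } g=u(\cdot,0).
\end{equation}
The terms $l_j\log l_j$ with $j\ne i$ are smooth on $R$. Hence the following local result completes the proof of Theorem \ref{main}(b).

\begin{theo}\label{edgethm}
Let $0<\al<1$ and $0<a\in C^\infty(R)$. Suppose that $u\in C^\al(R)$ is convex, is smooth for $y>0$, and satisfies \eqref{local}. Then $u-y\log y$ is smooth up to $\{y=0\}$ near the origin.
\end{theo}

We need the interior theory of linear elliptic equations. Let $L=a^{ij}\partial_{ij}+b^i\partial_i$ have continuous coefficients with $(a^{ij})>0$, let $c$ be continuous, and let $w\in W^{2,q}_{\rm loc}$, $1<q<\infty$, satisfy $Lw=c$ almost everywhere.

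\begin{itemize}
\item[(L1)] If the domain contains $\overline{B_2}$, then $\|w\|_{W^{2,q}(B_1)}\le C(\|w\|_{L^q(B_2)}+\|c\|_{L^q(B_2)})$. The constant depends only on $q$, the dimension, the ellipticity constants, a bound for the $b^i$, and the modulus of continuity of the $a^{ij}$ \cite[Theorem 9.11]{GT}.
\item[(L2)] $w\in W^{2,s}_{\rm loc}$ for every $s<\infty$ \cite[Lemma 9.16]{GT}. In particular $w\in C^{1,1/2}_{\rm loc}$.
\item[(L3)] If the coefficients and $c$ are in $C^{k-1,1/2}_{\rm loc}$, $k\ge1$, then $w\in C^{k+1,1/2}_{\rm loc}$ \cite[Theorem 9.19]{GT}.
\end{itemize}

We also need a removable singularity lemma, which we prove at the end of the section.

\begin{lem}\label{remove}
Let $L$ and $c$ be as above in a neighborhood of the origin in $\R\times\R^4$, with coordinates $(p,z)$. Suppose that for $z\ne0$ the function $w$ is $C^2$ and satisfies
\[
Lw=c,\qquad |w|\le C|z|^{2\al-2},
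\]
where $0<\al<1$. Then $w\in W^{2,q}$ in a full neighborhood of the origin, for some $q>1$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{edgethm}]
\emph{Step 1: the partial Legendre transform.} Subtracting a multiple of $x$, we may assume $g'(0)=0$. Define
\[
u^*(p,y)=\max_{|x|\le r}\big(px-u(x,y)\big).
\]
Each $u(\cdot,y)$, including $g$, is smooth with positive second derivative. So the maximum is attained at a unique point $X(p,y)$. Uniqueness and the continuity of $u$ imply that $X$ is continuous up to $y=0$. As $X(0,0)=0$, on a small rectangle $Q=[-\delta,\delta]\times[0,\delta]$ we have $|X|<r$, and hence $u_x(X,y)=p$.

For $y>0$, the implicit function theorem shows that $X$ and $u^*$ are smooth, with
\[
u^*_p=X,\qquad u^*_{pp}=\frac1{u_{xx}},\qquad u^*_{yy}=-\frac{\det D^2u}{u_{xx}} .
\]
Likewise $g^*=u^*(\cdot,0)$ and $X_0=X(\cdot,0)$ are smooth, with $(g^*)'=X_0$ and $(g^*)''=1/g''(X_0)$. Thus \eqref{local} becomes
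\begin{equation}\label{PL}
u^*_{pp}+y\,a(X,y)\,u^*_{yy}=0,\qquad (g^*)''=a(X_0,0).
\end{equation}
The definition of $u^*$ also gives
\begin{equation}\label{holder}
|u^*(p,y)-g^*(p)|\le\max_{|x|\le r}|u(x,y)-u(x,0)|\le Cy^\al .
\end{equation}

\smallskip
\emph{Step 2: a uniformly elliptic equation.} For $y>0$, define $w$ by
\[
u^*=g^*(p)-y\log y+y\,w .
\]
Then $|w|\le Cy^{\al-1}$ by \eqref{holder}, and
\begin{equation}\label{X}
X=X_0+y\,w_p .
\end{equation}
Moreover $u^*_{pp}=a(X_0,0)+yw_{pp}$ and $yu^*_{yy}=-1+y(yw_{yy}+2w_y)$. Substituting into \eqref{PL} and dividing by $y$, we find
\begin{equation}\label{weq}
w_{pp}+a(X,y)\,(yw_{yy}+2w_y)=\frac{a(X,y)-a(X_0,0)}y=b\,w_p+c .
\end{equation}
The last equality follows from \eqref{X} and the fundamental theorem of calculus, with
\[
(b,c)=\int_0^1(a_x,a_y)\big(X_0+t(X-X_0),\,ty\big)\,dt .
\]
The coefficients $a(X,y)$, $b$ and $c$ are smooth functions of $(p,y,X)$. In particular they are continuous on all of $Q$.

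Now put $y=|z|^2/4$ with $z\in\R^4$, and regard every function of $(p,y)$ as a function of $(p,z)$. On such functions $\Delta_z=y\partial_y^2+2\partial_y$. Therefore, for $z\ne0$,
\begin{equation}\label{lift}
w_{pp}+a(X,y)\,\Delta_zw-b\,w_p=c,\qquad |w|\le C|z|^{2\al-2}.
\end{equation}
This equation is uniformly elliptic, and its coefficients are continuous across $\{z=0\}$.

\smallskip
\emph{Step 3: smoothness in $\R^5$.} By Lemma \ref{remove}, $w$ is a $W^{2,q}$ solution of \eqref{lift} almost everywhere in a ball about the origin. By (L2), it is locally $C^{1,1/2}$ there. Suppose it is locally $C^{k,1/2}$ in this ball for some $k\ge1$. Then $X=X_0(p)+\frac14|z|^2w_p$ is $C^{k-1,1/2}$, and so are the coefficients of \eqref{lift}. By (L3), $w$ is $C^{k+1,1/2}$. Hence $w$ is a smooth function of $(p,z)$.

\smallskip
\emph{Step 4: return to $(x,y)$.} Restricting $w$ to $z=(t,0,0,0)$ gives a smooth function of $(p,t)$ that is even in $t$. As in Whitney \cite{Wh}, the operator $\partial_y=2t^{-1}\partial_t$ preserves the class of such functions $\omega$, because
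\[
t^{-1}\omega_t(p,t)=\int_0^1\omega_{tt}(p,st)\,ds .
\]
So all derivatives of $w$ in $(p,y)$ extend continuously to $y=0$, that is, $w$ is smooth up to $y=0$.

By \eqref{X} the same is true of $X$, and $X_p(0,0)=a(0,0)>0$. Thus $(p,y)\mapsto(X,y)$ is a diffeomorphism between neighborhoods of the origin in the closed half-plane. Finally, since $u(X,y)=pX-u^*$,
\[
u(X,y)-y\log y=pX-g^*(p)-y\,w .
\]
The right side is smooth in $(p,y)$, and therefore in $(x,y)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{remove}]
Fix $q>1$ with $q(4-2\al)<4$, fix a small $\delta>0$, and set
\[
G=|D^2w|+|z|^{-1}|Dw|+|z|^{-2}|w|\qquad(z\ne0).
\]
For $0<\rho\le\delta$, cover the shell $S_\rho=\{|p|<\delta,\ \rho\le|z|\le2\rho\}$ by at most $C/\rho$ balls $B$ of radius $\rho/4$ centered in $S_\rho$. On the concentric ball of twice the radius, $|z|$ is comparable to $\rho$, so $|w|\le C\rho^{2\al-2}$.

Dilating $B$ to unit size preserves the ellipticity constants, improves the modulus of continuity of the $a^{ij}$, and multiplies $b^i$ and $c$ by $\rho/4$ and $(\rho/4)^2$. So (L1) applies with a constant independent of $\rho$ and $B$, and gives
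\[
\int_BG^q\le C\rho^{\,5-q(4-2\al)},\qquad\text{hence}\qquad\int_{S_\rho}G^q\le C\rho^{\,4-q(4-2\al)} .
\]
The last exponent is positive. Summing over $\rho=2^{-k}\delta$ shows that $G\in L^q(U)$, where $U=\{|p|<\delta,\ |z|<\delta\}$.

Let $\eta\in C^\infty(\R^4)$ vanish near $0$ and equal $1$ for $|z|\ge1$, and put $w_\ep=\eta(z/\ep)\,w\in W^{2,q}(U)$. The derivatives of $\eta(z/\ep)$ of order $j$ are bounded by $C|z|^{-j}$. Hence, for $z\ne0$, the derivatives of $w_\ep$ of order at most two are bounded by $CG$, and they converge pointwise to those of $w$ as $\ep\to0$. By dominated convergence, $w_\ep$ converges in $W^{2,q}(U)$, and its limit is $w$.
\end{proof}

\begin{thebibliography}{BST}

\bibitem[A]{A} M. Abreu, \emph{K\"ahler geometry of toric varieties and extremal metrics}, Internat. J. Math. 9 (1998), 641--651.

\bibitem[BST]{BST} M. Bayrami, R. Seyyedali and M. Talebi, \emph{Boundary estimates for the Monge-Amp\`ere equation in the polygons with Guillemin boundary conditions}, arXiv:2506.22187.

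\bibitem[DS]{DS} P. Daskalopoulos and O. Savin, \emph{On Monge-Amp\`ere equations with homogeneous right-hand sides}, Comm. Pure Appl. Math. 62 (2009), 639--676.

\bibitem[D]{D} S. K. Donaldson, \emph{Constant scalar curvature metrics on toric surfaces}, Geom. Funct. Anal. 19 (2009), 83--136.

\bibitem[F]{Fi} A. Figalli, \emph{The Monge-Amp\`ere Equation and Its Applications}, European Mathematical Society, Z\"urich, 2017.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem[G]{G} V. Guillemin, \emph{Kaehler structures on toric varieties}, J. Differential Geom. 40 (1994), 285--309.

\bibitem[Gu]{Gut} C. E. Guti\'errez, \emph{The Monge-Amp\`ere Equation}, Birkh\"auser, Boston, 2001.

\bibitem[H]{H} G. Huang, \emph{The Guillemin boundary problem for Monge-Amp\`ere equation in the polygon}, Adv. Math. 415 (2023), 108885.

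\bibitem[HS]{HS} G. Huang and W. Shen, \emph{Monge-Amp\`ere equation with Guillemin boundary condition in high dimension}, arXiv:2406.05471.

\bibitem[N]{N} W.-M. Ni, \emph{On the existence of global vortex rings}, J. Analyse Math. 37 (1980), 208--247.

\bibitem[R]{R} D. Rubin, \emph{The Monge-Amp\`ere equation with Guillemin boundary conditions}, Calc. Var. Partial Differential Equations 54 (2015), 951--968; arXiv:1401.3767.

\bibitem[We]{We} A. Weinstein, \emph{Generalized axially symmetric potential theory}, Bull. Amer. Math. Soc. 59 (1953), 20--38.

\bibitem[Wh]{Wh} H. Whitney, \emph{Differentiable even functions}, Duke Math. J. 10 (1943), 159--160.

\end{thebibliography}

\end{document}
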